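\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\d{\mathrm{d}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\tr{\mathrm{tr}\,}
\def\CP{\mathbb{CP}}
\def\V{\mathcal{V}}
\def\H{\mathcal{H}}
\def\D{\mathcal{D}}
\def\W{\mathcal{W}}

\title{Rigidity of type IIA AdS$_4$ vacua with strict SU(3)-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sourceless supersymmetric AdS$_4$ vacua of massive type IIA supergravity with strict SU(3)-structure, away from the nearly-K\"ahler limit. Without assuming any symmetry, we show that a compact vacuum on which the single scalar $R_{mn}R^{mn}$ is constant belongs to the known homogeneous families on $\CP^3$ or $\mathrm{SU(3)}/\mathrm{U(1)}^2$. The same conclusion holds for every compact vacuum whose symmetry group has dimension at least five, so no group and no topology gives a new solution of cohomogeneity one. For the SO(4)-invariant ansatz of Koerber we find that homogeneity already follows locally, without boundary conditions. Finally, we show that the $\CP^3$ family has no nearby inhomogeneous solutions, symmetric or not.
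\end{abstract}

\section{Introduction}

AdS$_4$ flux vacua of type IIA supergravity serve both as models of moduli stabilization and as duals of Chern-Simons-matter theories \cite{abjm,gt}. The simplest supersymmetric ones have strict SU(3)-structure. L\"ust and Tsimpis \cite{lt} reduced them to conditions on two torsion classes, a constant $\W_1$ and a primitive (1,1)-form $\W_2$. For $\W_2=0$ the internal space is nearly-K\"ahler \cite{bc}. For $\W_2\neq0$ the known smooth compact solutions are all homogeneous. They are the Sp(2)-invariant family on $\CP^3$ of Tomasiello \cite{tom}, with one shape parameter, and the SU(3)-invariant family on the flag manifold, with two \cite{tom,klt}.

The search for further solutions has relied on a choice of symmetry. Cosets were scanned in \cite{klt}. Koerber \cite{koerber} considered one action of SO(4) on $\CP^3$, of cohomogeneity one. Expanding around a degenerate orbit on which the metric is required to be regular, he recovered only the Sp(2)-invariant family. Foscolo and Haskins \cite{fh}, building on \cite{ps}, later found that orbits of the same type do give inhomogeneous nearly-K\"ahler structures, on $S^6$ and $S^3\times S^3$. This raises the question whether a change of topology or of group also produces new vacua with $\W_2\neq0$. General properties of these geometries were derived in \cite{fr,flms}, but we know of no classification beyond the ans\"atze above.

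In this paper we prove three statements. A \emph{vacuum} is a connected six-manifold with a solution of the conditions \eqref{LT} below, and a symmetry is a diffeomorphism preserving the SU(3)-structure. The Romans mass is arbitrary and may vanish.

\medskip\noindent\textbf{Theorem A.} \emph{A compact vacuum with $\W_2\ne0$ on which $R_{mn}R^{mn}$ is constant is one of the homogeneous vacua on $\CP^3$ or $\mathrm{SU(3)}/\mathrm{U(1)}^2$.}

\medskip\noindent\textbf{Theorem B.} \emph{Consider a vacuum with $\W_2\neq0$.}
\begin{itemize}
\item[(i)] \emph{Suppose a compact connected group of symmetries acts effectively and non-transitively, with principal stabilizer of positive dimension. Then near each point of a principal orbit the vacuum is isomorphic to a member of the $\CP^3$ family. Completeness is not required.}
\item[(ii)] \emph{If the vacuum is compact and its symmetry group has dimension at least five, it is one of the homogeneous vacua of Theorem A. This includes all actions of cohomogeneity one.}
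\end{itemize}

\noindent\textbf{Theorem C.} \emph{Each member of the $\CP^3$ family has a $C^\infty$-neighbourhood in which every vacuum with $\W_2\neq0$ is isomorphic to a member of the family.}

\medskip
Theorems A and C assume no symmetry. The SO(4)-action of \cite{koerber} has principal stabilizer U(1) and is a special case of B(i), so singular behaviour at the ends of the orbit space does not allow new solutions either. The condition $\W_2\neq0$ cannot be dropped from A or B, because the examples of \cite{fh} are Einstein and of cohomogeneity one. We make no claim about the nearly-K\"ahler value itself. There the smooth germs around a degenerate orbit come in a one-parameter family, so a local expansion cannot decide the matter, and the uniqueness statement of \cite{koerber} becomes the $\CP^3$ case of a conjecture in \cite{fh}.

In section \ref{sec:cond} we rewrite the conditions in a moving frame, in the manner of \cite{bryant,tom}. In section \ref{sec:const} we prove Theorem A from two integral formulas, in the spirit of Sekigawa's work on almost-K\"ahler Einstein manifolds \cite{sek}. Section \ref{sec:sym} treats vacua with symmetry, and section \ref{sec:def} the deformations of the $\CP^3$ family.

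\section{Supersymmetry conditions and Bianchi identities}\label{sec:cond}

\subsection{Review of the conditions}

We follow the conventions of \cite{koerber}, so that $\Omega\wedge J=0$ and $\Omega\wedge\bar\Omega=\frac{4i}{3}J^3$. In terms of the real (1,1)-form $\widetilde\W=\frac23cJ-i\W_2$, supersymmetry and the sourceless Bianchi identities amount to \cite{lt}
\begin{equation}\label{LT}
\d J=c\,\Re\Omega,\qquad \d\,\Im\Omega=\widetilde\W\wedge J,\qquad \d\widetilde\W=\rho\,c^2\,\Re\Omega ,
\end{equation}
with constants $c>0$ and $\frac12\le\rho\le\frac23$. The dilaton $\Phi$ and the warp factor are constant, and the Romans mass obeys $e^{2\Phi}m^2=\frac54(2\rho-1)c^2$. The nearly-K\"ahler case is $\rho=\frac23$, and from now on $\rho<\frac23$. The fluxes are
\[
H=\tfrac{2m}{5}e^\Phi\Re\Omega,\qquad e^\Phi F_2=i\W_2-\tfrac c6J,\qquad
F_4=-\tfrac{3c}{2}e^{-\Phi}\mathrm{vol}_4+\tfrac{3m}{10}J^2 .
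\]
The equations of motion follow from \eqref{LT}. Inserting the fluxes into the Einstein equations gives the internal Ricci tensor
\begin{equation}\label{ricci}
R_{mn}=\left(\tfrac25e^{2\Phi}m^2+\tfrac38c^2\right)g_{mn}+\tfrac12e^{2\Phi}(F_2)_{mp}(F_2)_n{}^p ,
\end{equation}
which is positive definite.

\subsection{Structure equations}

Choose a local unitary coframe $\omega_1,\omega_2,\omega_3$ such that
\[
J=\beta_1+\beta_2+\beta_3,\qquad \Omega=i\bar\Psi,\qquad
\beta_j=\tfrac i2\omega_j\wedge\bar\omega_j,\qquad\Psi=\omega_1\wedge\omega_2\wedge\omega_3 .
\]
We count the $\omega_j$ as (1,0)-forms. We put $\pi_j=\omega_k\wedge\omega_l$ for $(jkl)$ cyclic, and $\mathrm{vol}=\beta_1\wedge\beta_2\wedge\beta_3$. Then $\bar\pi_j\wedge\pi_j=4\beta_k\wedge\beta_l$ for each $j$, and $\Psi\wedge\bar\Psi=-8i\,\mathrm{vol}$.

Define a Hermitian matrix $N$ by
\[
\widetilde\W=2cJ-4\nu,\qquad \nu=\tfrac i2N_{ij}\,\omega_j\wedge\bar\omega_i .
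\]
Since $\W_2$ is primitive, $\tr N=c$. The first two equations in \eqref{LT} say that there is an $\mathfrak{su}(3)$-valued connection $\alpha$ with
\begin{equation}\label{str}
\d\omega_i=-\alpha_{ij}\wedge\omega_j+N_{ij}\bar\pi_j .
\end{equation}
Indeed, \eqref{str} gives $\d J=\tr N\;\Im\Psi$ and $\d\Psi=N_{ij}\bar\pi_j\wedge\pi_i$, which are those two equations, and $\d J$ and $\d\Psi$ determine the intrinsic torsion \cite{cs}.

Write $DN=\d N+[\alpha,N]$ as $DN_{ij}=S_{ijk}\omega_k+\bar S_{jik}\bar\omega_k$. Since
\[
\d\nu=\tfrac i2DN_{ij}\wedge\omega_j\wedge\bar\omega_i+\tr N^2\;\Im\Psi ,
\]
the last equation in \eqref{LT} is equivalent to
\begin{equation}\label{codazzi}
S_{ijk}=S_{ikj},\qquad \tr N^2=\tfrac14(2-\rho)c^2 .
\end{equation}
Let $R=\d\alpha+\alpha\wedge\alpha$. The (1,2)-part of the exterior derivative of \eqref{str} gives
\begin{equation}\label{R02}
R^{0,2}_{ik}=S_{ikj}\,\bar\pi_j .
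\end{equation}

We record three consequences.

First, $\rho\ge\frac12$ means $\tr N^2\le\frac38c^2$. So the eigenvalues of $N$ satisfy $|n_i-\frac c3|\le\frac c6$, with equality only if the other two coincide. In particular
\begin{equation}\label{triangle}
n_i>0,\qquad n_i\le3n_j,\qquad n_i\le n_j+n_k ,
\end{equation}
and the last inequality is strict if $n_j\neq n_k$. Because $\rho<\frac23$, the three eigenvalues are nowhere all equal.

Second, $e^\Phi F_2=4\nu-\frac32cJ$. By \eqref{ricci}, the Ricci eigenvalues are $8n_i^2-6cn_i$ plus a constant, each with multiplicity two. Newton's identities then give $R_{mn}R^{mn}=\text{const}-64\,c\det N$. Thus \emph{$R_{mn}R^{mn}$ is constant if and only if the $n_i$ are constant.}

Third, the two-form
\begin{equation}\label{L}
L=\nu-\frac{\tr N^2}{c}\,J
\end{equation}
is closed and has constant non-zero norm. Its Hodge dual is a constant combination of the closed forms $J^2$ and $L\wedge J$, so $L$ is harmonic.

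\subsection{Splitting off an eigenline}

Suppose that $N$ preserves a complex line bundle $\V$, with orthogonal complement $\H$. In an adapted coframe put $\omega=\omega_1$, $\varphi=(\omega_2,\omega_3)^T$ and
\[
N=\begin{pmatrix}n&0\\0&P\end{pmatrix},\quad
\alpha=\begin{pmatrix}\alpha_{11}&-a^\dagger\\a&\alpha_\H\end{pmatrix},\quad
X=P-n,\quad \varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
We denote by $\nabla$ the covariant derivative of $\alpha_\H$. Indices $b,e,f$ take the values $2,3$. Equation \eqref{str} becomes
\begin{equation}\label{split}
\d\omega=-\alpha_{11}\wedge\omega+a^\dagger\wedge\varphi+n\bar\pi_1,\qquad
\nabla\varphi=\omega\wedge a-\bar\omega\wedge P\varepsilon\bar\varphi .
\end{equation}
The blocks of $DN$ are $\d n$, $\nabla P$ and $DN_{b1}=-(Xa)_b$. Expand
\[
a=A\varphi+T\bar\varphi+v\,\omega+u\,\bar\omega ,
\]
with $2\times2$ matrices $A,T$ and vectors $v,u$. The symmetry \eqref{codazzi} then reads
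\begin{equation}\label{sym}
XT=(XT)^T,\quad (Xu)_b=-\overline{\partial_bn},\quad \nabla_1P=-XA,\quad
(\nabla_fP)_{be}=(\nabla_eP)_{bf},
\end{equation}
where a subscript $j$ on a derivative denotes the coefficient of $\omega_j$.

\section{Vacua with constant eigenvalues}\label{sec:const}

In this section $M$ is compact and the $n_i$ are constant. Let $n=n_1$ be a simple eigenvalue that is either the largest or the smallest, and let $\V$ be its eigenline. We use frames with $P=\mathrm{diag}(n_2,n_3)$. Then $X=\mathrm{diag}(x_2,x_3)$ is constant and definite.

By \eqref{sym} we have $u=0$. The diagonal entries of $A$ vanish, since those of $\nabla P$ do. If $n_2=n_3$, then $\nabla P=0$ and so $A=0$. We abbreviate
\[
w=n_2+n_3-n\ge0 .
\]

\subsection{An identity from the three-form}

Write $a=\sum_j(p_j\omega_j+q_j\bar\omega_j)$ with $p_j,q_j\in\mathbb C^2$. The covariant exterior derivative $Da$ is the column $R_{b1}$ of the curvature. From \eqref{R02} and $R^\dagger=-R$,
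\[
(Da)^{0,2}=-\sum_jXp_j\,\bar\pi_j,\qquad (Da)^{2,0}=\sum_jXq_j\,\pi_j .
\]
It follows that
\begin{align*}
a^\dagger\wedge Da\wedge\Re\Psi&=-4i\sum_j\big(p_j^\dagger Xp_j+q_j^\dagger Xq_j\big)\,\mathrm{vol},\\
a^\dagger\wedge a\wedge\d\,\Re\Psi&=8i\sum_jn_j\big(|p_j|^2-|q_j|^2\big)\,\mathrm{vol}.
\end{align*}
The form $Da^\dagger\wedge a$ is the complex conjugate of $a^\dagger\wedge Da$. Therefore
\[
\d\big(a^\dagger\wedge a\wedge\Re\Psi\big)=8i\sum_j\Big[p_j^\dagger(n_j+X)p_j-q_j^\dagger(n_j-X)q_j\Big]\mathrm{vol}.
\]
The five-form on the left is globally defined. Integrating over $M$ we obtain
\begin{equation}\label{I}
\int_M\big(v^\dagger Pv+w|A|^2\big)=\int_M\sum_{b,e}(n+n_e-n_b)\,|T_{be}|^2 .
\end{equation}

\subsection{An estimate along the eigenline}

Since $u=0$, the second equation in \eqref{split} takes the form
\begin{equation}\label{CB}
\d\varphi=-C\wedge\varphi-B\wedge\bar\varphi,\qquad C=\alpha_\H-A\omega,\qquad B=-T\omega+P\varepsilon\,\bar\omega .
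\end{equation}
Hence $\V$ is tangent to a foliation by surfaces. Since $\tr C=\tr\alpha_\H=-\alpha_{11}$ is imaginary, the transverse volume form $\mu=\beta_2\wedge\beta_3$ is closed.

We now restrict all forms to a leaf, where $\d\omega=-\alpha_{11}\wedge\omega$. The coefficients of $\varphi$ and $\bar\varphi$ in $\d^2\varphi=0$ give
\begin{equation}\label{flat}
\d C+C\wedge C=-B\wedge\bar B,\qquad \d B+C\wedge B+B\wedge\bar C=0 .
\end{equation}
By \eqref{sym}, $\nabla X=-XA\omega-A^\dagger X\bar\omega$ on the leaf. As $X$ is constant, this says that $C^\dagger X+XC=0$. Define
\[
Y=|X|^{1/2},\qquad \hat C=YCY^{-1},\qquad \tau=YTY^{-1}.
\]
Then $\hat C$ is anti-Hermitian on the leaf, and $\tau$ is symmetric by \eqref{sym}. Using $(P\varepsilon)^2=-n_2n_3$, the first equation in \eqref{flat} becomes
\begin{equation}\label{Gamma}
\d\hat C+\hat C\wedge\hat C=-\Gamma\,\omega\wedge\bar\omega,\qquad \Gamma=\tau\bar\tau+n_2n_3\ \ge\ n_2n_3 .
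\end{equation}

Introduce the unitary covariant derivative
\[
\D\tau=\d\tau+\hat C\tau+\tau\hat C^T+(\tr\hat C)\,\tau=\tau_1\omega+\tau_{\bar1}\bar\omega .
\]
With $E=P\varepsilon$, the second equation in \eqref{flat} is
\[
\D\tau\wedge\omega=Y\big(\d E+CE-E\bar C+\alpha_{11}E\big)Y^{-1}\wedge\bar\omega .
\]
Because $\alpha_\H\varepsilon+\varepsilon\alpha_\H^T=(\tr\alpha_\H)\varepsilon$, the bracket equals $(\nabla P)\varepsilon-AE\,\omega+E\bar A\,\bar\omega$. Its $\omega$-coefficient is $-(XA+AP)\varepsilon=-wA\varepsilon$. This matrix is diagonal and commutes with $Y$, so
\begin{equation}\label{dbar}
\tau_{\bar1}=wA\varepsilon .
\end{equation}

The one-form $\lambda=\tr(\tau_1\tau^\dagger)\,\omega+\tr(\tau_{\bar1}\tau^\dagger)\,\bar\omega$ is globally defined on $M$. By \eqref{Gamma}, on each leaf it satisfies
\[
\d\lambda=\Big[|\tau_{\bar1}|^2-|\tau_1|^2-2\,\tr(\Gamma\tau\bar\tau)-(\tr\Gamma)|\tau|^2\Big]\omega\wedge\bar\omega .
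\]
The form $\d\lambda\wedge\mu$ depends only on this restriction, and it is exact because $\d\mu=0$. Integrating it and using \eqref{Gamma} and \eqref{dbar}, we find
\begin{equation}\label{II}
4n_2n_3\int_M|\tau|^2\le w^2\int_M|A|^2 .
\end{equation}

\subsection{Solving the conditions}

So far $n$ could be either extreme eigenvalue. We now take the one farther from the middle eigenvalue. It is simple, and $\frac12\le x_2/x_3\le2$. Hence
\[
|T_{be}|^2=\frac{x_e}{x_b}|\tau_{be}|^2\le2|\tau_{be}|^2 .
\]
By \eqref{triangle} the coefficients $n+n_e-n_b$ in \eqref{I} are non-negative. Since $\tau$ is symmetric, the integrand on the right of \eqref{I} is then at most $2n|\tau|^2$. Combining \eqref{I} and \eqref{II} gives
\[
4n_2n_3\int_M|\tau|^2\le2wn\int_M|\tau|^2 .
\]
On the other hand $w+n=n_2+n_3$ and $\frac13\le n_2/n_3\le3$, so that
\[
2wn\le\tfrac12(n_2+n_3)^2\le\tfrac83\,n_2n_3<4n_2n_3 .
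\]
We conclude that $T=0$. Then \eqref{I} gives $v=0$ and $wA=0$. If $n_2=n_3$ we already know that $A=0$, and otherwise $w>0$. In both cases $a=0$.

If $n_2=n_3$ this shows that $DN=0$. If the three eigenvalues are distinct, let $n_3$ be the other extreme one and apply \eqref{I} and \eqref{II} to its eigenline. The only possible entries of the new matrix $A$ are proportional to $S_{132}$ and $S_{231}=S_{213}$. These are components of $DN_{13}$ and $DN_{21}$, which vanish. So \eqref{II} makes the new $T$ vanish, and \eqref{I} the new $v$. Thus in all cases
\begin{equation}\label{par}
DN=0 .
\end{equation}

\subsection{Equivalence to the homogeneous families}

By \eqref{par}, $\alpha$ commutes with $N$ in an eigenframe. The coframe $n_j^{-1/2}\omega_j$ therefore satisfies \eqref{str} with the same $\alpha$ and with $N$ replaced by the constant $\sqrt{\det N}$. It defines a strict nearly-K\"ahler structure whose canonical Hermitian connection is $\alpha$. This connection preserves $\V$.

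We use the theorem of Belgun and Moroianu \cite{bm}, which rests on \cite{hitchin}: a complete simply connected strict nearly-K\"ahler six-manifold whose canonical Hermitian connection has holonomy in $\mathrm{U(1)}\times\mathrm{U(2)}$ is $\CP^3$ or the flag manifold, with its homogeneous nearly-K\"ahler structure. On these spaces $\alpha$ is the canonical connection of the coset, so parallel tensors are invariant under Sp(2) or SU(3) respectively. In particular $N$, and with it the original vacuum, is invariant on the universal cover of $M$.

Finally, the covering is trivial. A deck transformation preserves $\V$, and hence the integrable twistor complex structure obtained by reversing the almost complex structure on $\V$. The cover is a Fano manifold for this structure, so every holomorphic automorphism has a fixed point by the holomorphic Lefschetz formula. This proves Theorem A.

\section{Vacua with symmetry}\label{sec:sym}

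\subsection{Symmetry group and invariant ansatz}

Let $G$ act as in Theorem B(i). We work on the connected set of principal points. The stabilizer $K\subset\mathrm{SU(3)}$ acts trivially on the normal space to the orbit. So a circle in $K$ has weights $(0,1,-1)$, and its fixed complex line $\V$ contains the normal space. Since $N$ commutes with the circle, it is diagonal in a weight basis.

If the normal space were all of $\V$, the distribution $\H$ would be integrable. This is excluded by the term $n\bar\pi_1$ in \eqref{split}. So the cohomogeneity is one. With $t$ the arc length transverse to the orbits, we fix the phase of $\omega_1$ by
\[
\omega_1=\d t+i\vartheta .
\]
Invariance under the circle restricts the tensor $a$ to the form
\[
\alpha_{12}=a_2\bar\omega_2+b_2\omega_3,\qquad\alpha_{13}=a_3\bar\omega_3-b_3\omega_2 ,
\]
so that
\[
\d\omega_1=-\alpha_{11}\wedge\omega_1-2i(a_2\beta_2+a_3\beta_3)+(b_2+b_3)\pi_1+n\bar\pi_1 .
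\]
The real part must vanish. This forces $a_2,a_3$ to be real, $b_2+b_3=-n$, and $\alpha_{11}=i\kappa\vartheta$ with $\kappa$ real.

Put $x=n_2-n$ and $y=n_3-n$. The condition $S_{123}=S_{132}$ is $xb_2+yb_3=0$. If $x=y$, it would give $nx=0$, and all eigenvalues would be equal. Hence $x\neq y$ and
\begin{equation}\label{b}
b_2=\frac{ny}{x-y},\qquad b_3=-\frac{nx}{x-y}.
\end{equation}
It follows that $K$ preserves both eigenlines of $P$ and equals the circle. The form $\alpha_{23}$ has weight two and vanishes. All the coefficients above are functions of $t$. The conditions $S_{b1b}=S_{bb1}$ give
\begin{equation}\label{ndot}
n_2'=2xa_2,\qquad n_3'=2ya_3 .
\end{equation}

The structure equations are now
\begin{align*}
\d\vartheta&=\kappa\,\d t\wedge\vartheta-2(a_2\beta_2+a_3\beta_3)-2n\,\Im\pi_1,\\
\d\omega_2&=-(\alpha_{22}+a_2\omega_1)\wedge\omega_2-(b_2\omega_1+n_2\bar\omega_1)\wedge\bar\omega_3,\\
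\d\omega_3&=-(\alpha_{33}+a_3\omega_1)\wedge\omega_3+(b_3\omega_1+n_3\bar\omega_1)\wedge\bar\omega_2 .
\end{align*}
The last two imply, for $j=2,3$,
\begin{align*}
\d\beta_j={}&-2a_j\,\d t\wedge\beta_j+(n_j+b_j)\,\d t\wedge\Im\pi_1+(n_j-b_j)\,\vartheta\wedge\Re\pi_1,\\
\d\,\Im\pi_1={}&-(a_2+a_3)\,\d t\wedge\Im\pi_1+(\kappa-a_2-a_3)\,\vartheta\wedge\Re\pi_1\\
&-2\,\d t\wedge\big[(n_3+b_3)\beta_2+(n_2+b_2)\beta_3\big].
\end{align*}
The coefficients of $\d t\wedge\beta_2$, $\d t\wedge\beta_3$ and $\vartheta\wedge\Re\pi_1$ in $\d^2\vartheta=0$ then yield
\begin{equation}\label{ode}
\begin{split}
a_2'&=\kappa a_2+2a_2^2+2n(n_3+b_3),\\
a_3'&=\kappa a_3+2a_3^2+2n(n_2+b_2),\\
n\kappa&=a_2(b_2-x)+a_3(b_3-y).
\end{split}
\end{equation}
Since $\tr N$ and $\tr N^2$ are constant, we also have
\begin{equation}\label{ellipse}
n=\tfrac13(c-x-y),\qquad x^2-xy+y^2=q ,
\end{equation}
where $q=\frac12(3\,\tr N^2-c^2)$ is a positive constant.

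\subsection{Solving the conditions}

We claim that $xy$ vanishes identically. Suppose instead that $xy\neq0$ on an interval. Constancy of $\tr N$ and $\tr N^2$, together with \eqref{ndot}, gives $x^2a_2+y^2a_3=0$. So we can write
\[
a_2=\frac{zy}{x},\qquad a_3=-\frac{zx}{y},
\]
for a function $z(t)$. Then \eqref{ndot} and the last equation in \eqref{ode} become
\begin{equation}\label{flow}
x'=2z(2y-x),\quad y'=2z(y-2x),\quad
\kappa=z\left[\frac{x^3+y^3}{xy(x-y)}+\frac{x-y}{n}\right].
\end{equation}
Using $y'/y-x'/x=-4zq/(xy)$ and \eqref{b}, the first two equations in \eqref{ode} become
\begin{align}
z'&=\kappa z+\frac{4q+2y^2}{xy}\,z^2+2nx\left(1-\frac{n}{x-y}\right),\label{z1}\\
z'&=\kappa z-\frac{4q+2x^2}{xy}\,z^2-2ny\left(1+\frac{n}{x-y}\right).\label{z2}
\end{align}
If $z\equiv0$, they require both $n=x-y$ and $n=y-x$, which is impossible. So $z\neq0$ on a subinterval, and there $(x,y)$ sweeps out an arc of the ellipse \eqref{ellipse}.

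Subtracting \eqref{z2} from \eqref{z1} gives
\[
z^2=Z(x,y)\equiv\frac{xy\,n\,(n-x-y)}{5x^2-4xy+5y^2}.
\]
We differentiate this using \eqref{flow} and insert the result in \eqref{z1}:
\begin{multline}\label{rational}
(2y-x)\,\partial_xZ+(y-2x)\,\partial_yZ\\
=\frac{Z}{xy}\left[\frac{x^3+y^3}{x-y}+4q+2y^2\right]+\frac{x-y}{n}\,Z+2nx\left(1-\frac{n}{x-y}\right).
\end{multline}
Both sides are rational functions on the ellipse, which is an irreducible conic. Since they agree on an arc, they agree wherever they are regular.

They are regular at $(x,y)=(0,-\sqrt q)$, where $n=\frac13(c+\sqrt q)$. At this point the left-hand side of \eqref{rational} equals $\frac25n(n-y)$ and the right-hand side equals $n(n-y)$. But $n>0$ and $y<0$, so the two differ. This contradiction proves the claim.

\subsection{Equivalence to the $\CP^3$ family}

The ellipse has only four points with $xy=0$, so the eigenvalues are constant. After exchanging the labels $2$ and $3$ if necessary, $x=0$ and $y\neq0$. Equations \eqref{b}--\eqref{ode} reduce to
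\begin{equation}\label{riccati}
b_2=-n,\qquad b_3=a_3=0,\qquad\kappa=-a_2,\qquad a_2'=a_2^2+2nn_3 .
\end{equation}

Consider the circle bundle of adapted frames, with coframe $(\d t,\vartheta,\omega_2,\omega_3,\alpha_{22})$. The two-form $\d\alpha_{22}$ is fixed by $\d^2\omega_2=\d^2\omega_3=0$, because an imaginary two-form whose products with $\omega_2$ and $\omega_3$ both vanish is zero. Thus all structure functions are universal functions of $a_2$ and of the constants $n,n_3$, and the same holds for $\d a_2$. By Cartan's equivalence theorem for coframes, two solutions with the same $(n,n_3)$ are locally isomorphic around points with the same value of $a_2$.

One such solution is the member of the $\CP^3$ family whose tensor $N$ has eigenvalues $(n,n,n_3)$, equipped with the SO(4)-action of \cite{koerber}. This member exists because the shape parameter $\sigma$ of \cite{tom} is $n_3/n$, and its range $\frac25\le\sigma\le2$ is equivalent to $\rho\ge\frac12$. The mean curvature of its orbits is $-3a_2$, and this diverges at both degenerate orbits. By \eqref{riccati}, $a_2$ therefore takes every real value. This proves Theorem B(i).

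\subsection{Compact vacua with a large symmetry group}

Let $M$ be compact, let $G$ be the identity component of its symmetry group, and suppose $\dim G\ge5$. If $G$ is transitive, the eigenvalues of $N$ are constant. If it is not transitive and the principal stabilizer $K$ has positive dimension, they are constant by B(i). In both cases Theorem A applies.

The remaining possibility is that $K$ is finite, $\dim G=5$ and the cohomogeneity is one. The Lie algebra of $G$ is then $\mathfrak{su}(2)\oplus\mathbb R^2$ or $\mathbb R^5$. We call the dimension of its centre $r$, so that $b_1(G/K)=r$.

By \eqref{ricci} and Bochner's theorem, $b_1(M)=0$, so the orbit space is an interval. Thus $M$ is the union of two disc bundles over orbits $G/K_\pm$, with $K_\pm/K$ spheres \cite{mostert}. The Lie algebras of $K_\pm$ are $0$, $\mathfrak u(1)$ or $\mathfrak{su}(2)$. Hence $b_1(G/K_\pm)\ge r-1$, with equality only for a $\mathfrak u(1)$ with non-zero projection to the centre.

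By the Mayer--Vietoris sequence, the map
\[
H^1(G/K_-)\oplus H^1(G/K_+)\to H^1(G/K)
\]
is injective. This forces $r=2$ and $b_1(G/K_\pm)=1$, so the map is an isomorphism. Consequently $H^2(M)$ injects into $H^2(G/K_-)\oplus H^2(G/K_+)$. Both orbits are finitely covered by $S^3\times S^1$, so these real cohomology groups vanish. This contradicts the existence of the harmonic form \eqref{L}, and Theorem B(ii) follows.

\section{Deformations of the $\CP^3$ family}\label{sec:def}

Fix a member of the $\CP^3$ family as reference; the nearly-K\"ahler member is allowed. For $\V$ the twistor fibre direction, it satisfies \eqref{split} with $a=0$, $n=n_0>0$ and $P=p_0>0$ a constant multiple of the identity \cite{tom}.

We need the curvature $F$ of $\alpha_\H$, restricted to $\H$. Put $\Theta=\varphi\wedge\varphi^\dagger$. Invariance under the stabilizer U(2) gives $F=k\Theta+k'\tr\Theta$. The equations $\d^2\varphi=0$ and $\d^2\omega=0$ give $k-k'=n_0p_0$ and $k+2k'=n_0p_0$ respectively. Hence
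\begin{equation}\label{F0}
F|_\H=n_0p_0\,\Theta\qquad\text{for the reference solution.}
\end{equation}

Now take a nearby vacuum with $\W_2\neq0$. Since $b_2(\CP^3)=1$, its harmonic form $L/|L|$ is $C^\infty$-close, up to sign, to the normalized harmonic two-form of the reference metric. The latter is Sp(2)-invariant and not proportional to $J$. So it has a simple eigenvalue along the fibre and a different, double eigenvalue on $\H$. Therefore $N$ has a simple eigenline $\V$ close to the fibre direction, $F$ is close to \eqref{F0}, and $|X^{-1}|\lesssim|L|^{-1}$. Here $\lesssim$ means an inequality up to a constant depending only on the reference solution. Moreover, the traceless Hermitian matrix
\[
\eta=\frac{P-p}{|L|},\qquad p=\tfrac12\tr P ,
\]
is small in $C^2$. We will show that it vanishes.

Constancy of $\tr N$ and $\tr N^2$ gives $\d p=-\frac12\d n$ and $2(n-p)\,\d n=-|L|^2\,\d|\eta|^2$, where $|\eta|^2=\tr\eta^2$. Together with \eqref{sym} this implies
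\begin{equation}\label{small}
\frac{|\d n|}{|L|}\lesssim|\eta||\nabla\eta|,\qquad |A|+|u|\lesssim|\nabla\eta| .
\end{equation}

Let $\Theta_0$ be the traceless part of $\Theta$, whose entries are primitive (1,1)-forms on $\H$. Consider the globally defined five-form
\[
\Xi=\tr(\eta\,\nabla\eta\wedge\Theta_0)\wedge\beta_1 .
\]
By \eqref{split}, $\nabla\Theta_0\wedge\beta_1=0$. Hence
\begin{equation}\label{dXi}
\begin{split}
\d\Xi={}&\tr(\nabla\eta\wedge\nabla\eta\wedge\Theta)\wedge\beta_1+\tr(\eta[F,\eta]\wedge\Theta)\wedge\beta_1\\
&-\tr(\eta\nabla\eta\wedge\Theta_0)\wedge\d\beta_1 .
\end{split}
\end{equation}
In the first two terms we have replaced $\Theta_0$ by $\Theta$, which is allowed because $\tr(\nabla\eta\wedge\nabla\eta)=0=\tr(\eta[F,\eta])$. We estimate the three terms as multiples of $\mathrm{vol}$.

For the first, let $\chi_b=(\nabla\eta\wedge\varphi)_b|_\H$. On $\H$ we have
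\[
\tr(\nabla\eta\wedge\nabla\eta\wedge\Theta)=\sum_b\chi_b\wedge\bar\chi_b=\big(|\chi^+|^2-|\chi^-|^2\big)\,\beta_2\wedge\beta_3 ,
\]
where $\chi^\pm$ are the self-dual and anti-self-dual parts. The form $\chi_b$ has no (0,2)-part. By the last relation in \eqref{sym}, its (2,0)-part and its trace are linear in $\d p/|L|$. So the first term is bounded above by a constant times $|\eta|^2|\nabla\eta|^2$.

For the second, diagonalize $\eta$ at a point. Using $\Theta_{23}\wedge\Theta_{32}=4\beta_2\wedge\beta_3$, one finds
\[
\tr(\eta[\Theta,\eta]\wedge\Theta)=-8|\eta|^2\,\beta_2\wedge\beta_3 .
\]
By \eqref{F0}, the second term is at most $-4n_0p_0|\eta|^2$ in a small enough neighbourhood of the reference solution.

For the third, use \eqref{split}. The $v$-term drops out of $\d\beta_1$. The terms containing $n$ or $T$ are proportional to $\pi_1$ or $\bar\pi_1$, and are annihilated by $\Theta_0$. Only $A$ and $u$ contribute, so by \eqref{small} the third term is $\lesssim|\eta||\nabla\eta|^2$ in absolute value.

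Integrating \eqref{dXi} now gives $\int|\eta|^2\lesssim\int|\eta||\nabla\eta|^2$. On the other hand, integrating the divergence of $\frac12|\eta|\nabla|\eta|^2$ shows that
\[
\int_M|\eta||\nabla\eta|^2\le\int_M|\eta|^2\,|\Delta\eta| ,
\]
where $\Delta$ is the rough Laplacian on $\mathrm{End}\,\H$. Therefore
\[
\int_M|\eta|^2\lesssim\sup_M|\Delta\eta|\int_M|\eta|^2 .
\]
Since $\eta$ is small in $C^2$, it must vanish. By \eqref{small} the eigenvalues of $N$ are then constant. Theorem A applies, and as the manifold is $\CP^3$ this proves Theorem C.

\section{Concluding remarks}

We have shown that an inhomogeneous compact vacuum with strict SU(3)-structure and $\W_2\neq0$, if one exists, must have non-constant $R_{mn}R^{mn}$ and at most four continuous symmetries. It also cannot be reached by a small deformation of the $\CP^3$ family. This contrasts with the nearly-K\"ahler case, where the first two properties already fail for the examples of \cite{fh}.

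The construction of \cite{tom} applies locally to any self-dual Einstein four-manifold of positive scalar curvature, and always gives constant eigenvalues. Applied to the smooth part of the U(2)-invariant orbifolds of \cite{gl}, it yields incomplete inhomogeneous vacua with a four-dimensional symmetry group. So compactness is needed in Theorem A, and the condition on the stabilizer is needed in B(i).

We have not shown that $\det N$ is constant on every compact vacuum. By Theorem A, this one scalar statement is all that separates the results above from a complete classification of the compact vacua with $\W_2\neq0$.

\begin{thebibliography}{99}
\bibitem{abjm} O.~Aharony, O.~Bergman, D.~Jafferis and J.~Maldacena, \emph{$N=6$ superconformal Chern-Simons-matter theories, M2-branes and their gravity duals}, arXiv:0806.1218.
\bibitem{gt} D.~Gaiotto and A.~Tomasiello, \emph{The gauge dual of Romans mass}, arXiv:0901.0969.
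\bibitem{lt} D.~L\"ust and D.~Tsimpis, \emph{Supersymmetric AdS$_4$ compactifications of IIA supergravity}, hep-th/0412250.
\bibitem{bc} K.~Behrndt and M.~Cveti\v{c}, \emph{General $N=1$ supersymmetric fluxes in massive type IIA string theory}, hep-th/0407263.
\bibitem{tom} A.~Tomasiello, \emph{New string vacua from twistor spaces}, arXiv:0712.1396.
\bibitem{klt} P.~Koerber, D.~L\"ust and D.~Tsimpis, \emph{Type IIA AdS$_4$ compactifications on cosets, interpolations and domain walls}, arXiv:0804.0614.
\bibitem{koerber} P.~Koerber, \emph{Coisotropic D-branes on AdS$_4\times\CP^3$ and massive deformations}, arXiv:0904.0012.
\bibitem{fh} L.~Foscolo and M.~Haskins, \emph{New $G_2$-holonomy cones and exotic nearly K\"ahler structures on $S^6$ and $S^3\times S^3$}, arXiv:1501.07838.
\bibitem{ps} F.~Podest\`a and A.~Spiro, \emph{Six-dimensional nearly K\"ahler manifolds of cohomogeneity one}, J. Geom. Phys. \textbf{60} (2010) 156.
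\bibitem{fr} A.~Fino and A.~Raffero, \emph{Coupled SU(3)-structures and supersymmetry}, arXiv:1505.01655.
\bibitem{flms} D.~Fadel, U.~Fowdar, E.~Loubeau, A.~J.~Moreno and H.~N.~S\'a Earp, \emph{Flows of geometric structures II}, arXiv:2607.23231.
\bibitem{bryant} R.~L.~Bryant, \emph{On the geometry of almost complex 6-manifolds}, Asian J. Math. \textbf{10} (2006) 561.
\bibitem{sek} K.~Sekigawa, \emph{On some compact Einstein almost K\"ahler manifolds}, J. Math. Soc. Japan \textbf{39} (1987) 677.
\bibitem{cs} S.~Chiossi and S.~Salamon, \emph{The intrinsic torsion of SU(3) and $G_2$ structures}, math/0202282.
\bibitem{bm} F.~Belgun and A.~Moroianu, \emph{Nearly K\"ahler 6-manifolds with reduced holonomy}, Ann. Global Anal. Geom. \textbf{19} (2001) 307.
\bibitem{hitchin} N.~Hitchin, \emph{K\"ahlerian twistor spaces}, Proc. London Math. Soc. \textbf{43} (1981) 133.
\bibitem{mostert} P.~S.~Mostert, \emph{On a compact Lie group acting on a manifold}, Ann. Math. \textbf{65} (1957) 447.
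\bibitem{gl} K.~Galicki and H.~B.~Lawson, \emph{Quaternionic reduction and quaternionic orbifolds}, Math. Ann. \textbf{282} (1988) 1.
\end{thebibliography}
\end{document}
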